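\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\V}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Global uniform regularity for the 3D incompressible Navier--Stokes equations with one-directional viscosity and no-slip boundary condition in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional incompressible Navier--Stokes equations with unit viscosity in one direction and viscosity $\ep$ in the other two. The global-in-time limit $\ep\to0$, with no magnetic field to stabilize the flow, has been posed as an open problem. We solve it in bounded convex domains with the no-slip condition. For every smooth bounded convex domain and almost every viscous direction, small smooth data generate global solutions whose conormal and H\"older norms decay exponentially, uniformly in $\ep$. They converge to the unique solution of the system with viscosity in only one direction, at the rate $\sqrt\ep$ in $L^2$ and uniformly up to the wall. For large data the same holds on a time interval independent of $\ep$. The main step is an estimate of the Stokes pressure, uniform in $\ep$, near the curve where the viscous direction is tangent to the boundary.
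\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the global-in-time vanishing viscosity limit for a fluid that keeps its viscosity in one direction only. We first recall why such limits are delicate. When all viscosities vanish at a no-slip wall, convergence to the Euler flow is equivalent to the vanishing of dissipation in a thin boundary layer \cite{Kato}, and it is not known in general even for short times. With Navier slip conditions, Masmoudi and Rousset \cite{MR} obtained uniform bounds in conormal Sobolev spaces, locally in time.

Geophysical models use very different viscosities in different directions. When two directions keep their viscosity, small data give global solutions in the whole space \cite{CDGG} and in bounded cylinders \cite{PR}. Vanishing normal viscosity at a flat no-slip wall is treated in \cite{Mas,CG,CWZ}. Much less is known when a single direction remains. Write
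\[
x=(x_1,x'),\qquad \nabla'=(\p_2,\p_3),\qquad L_\ep=\p_1^2+\ep(\p_2^2+\p_3^2),\qquad \nabla_\ep=(\p_1,\sqrt\ep\,\nabla').
\]
In a domain $\Om\subset\mathbb R^3$ with boundary $\Gamma$ we consider
\begin{equation}\label{NS}
\p_tu^\ep+u^\ep\cdot\nabla u^\ep-L_\ep u^\ep+\nabla p^\ep=0,\quad \dv u^\ep=0,\quad u^\ep|_\Gamma=0,\quad u^\ep|_{t=0}=u_0,
\end{equation}
and its formal limit
\begin{equation}\label{NS0}
\p_tu^0+u^0\cdot\nabla u^0-\p_1^2u^0+\nabla p^0=0,\quad \dv u^0=0,\quad u^0|_\Gamma=0,\quad u^0|_{t=0}=u_0.
\end{equation}

Lin, Wu and Zhu \cite{LWZ} stabilized the one-directional equations in $\mathbb R^3$ by coupling them to a diffusive magnetic field near a constant background. Gao, Peng, Wu and Yao \cite{GPWY} treated this coupled system in a half-space with slip conditions. They proved global uniform regularity and a global vanishing dissipation limit with rate $\ep^{1/4}$, and they listed the corresponding limit without a magnetic field as open.

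The closest earlier result without a field is due to Paicu and Zhang \cite{PZ}. They solved \eqref{NS0} for small data between two planes perpendicular to the viscous direction; see also \cite{LXZ}. In the plane, Paicu and Zhu \cite{PZhu} proved stability for small symmetric localized data. A stationary model with only vertical diffusion in a lake was derived in \cite{BLS}.

In a slab, the viscous direction is transversal to the boundary and all other derivatives are tangential. No bounded domain has this property. There is always a curve on which $e_1$ is tangent to $\Gamma$, which we call the \emph{equator}, and there the boundary is characteristic for \eqref{NS0}. We know of no earlier well-posedness result for \eqref{NS0} in a smooth bounded domain. We work under the following hypothesis.

\medskip
\noindent\textbf{(H)} \emph{$\Om$ is bounded, convex and of class $C^\infty$. Wherever $e_1$ is tangent to $\Gamma$, the normal curvature of $\Gamma$ in the direction $e_1$ is positive.}
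\medskip

If $\Gamma$ has positive Gauss curvature, (H) holds in every orientation. \emph{Every} smooth bounded convex domain satisfies (H) for an open, full-measure set of viscous directions (Lemma \ref{geometry}). The same lemma shows that under (H)
\begin{equation}\label{domain}
\Om=\{x:\ x'\in\omega,\ (x_1-\zeta(x'))^2<d(x')\}.
\end{equation}
Here $\omega$ is a smooth planar domain, $\zeta,d\in C^\infty(\overline\omega)$, $d>0$ in $\omega$, and $d=0$, $\nabla'd\ne0$ on $\p\omega$. The \emph{chord} of $\Om$ over $x'$ has half-length $h=\sqrt d$ and is parametrized by $s=(x_1-\zeta)/h\in(-1,1)$.

Our conormal fields are adapted to the chords. Put $a_1=(d,0)$, $a_2=(0,d)$, $a_3=(-\p_3d,\p_2d)$ and
\begin{equation}\label{fields}
Z_j=a_j\cdot\nabla'+\big(a_j\cdot\nabla'\zeta+\lambda_j(x_1-\zeta)\big)\p_1,\qquad \lambda_j=\frac{a_j\cdot\nabla'd}{2d}\in C^\infty(\overline\omega).
\end{equation}
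They are smooth on $\overline\Om$ and tangent to $\Gamma$. For a word $\alpha=(i_1,\dots,i_k)$ in $\{1,2,3\}$, let $Z^\alpha=Z_{i_1}\cdots Z_{i_k}$ and $|\alpha|=k$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Om)$, and $\|f\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|^2$. The energy and dissipation norms are
\begin{align*}
\mathcal E_\ep(u)&=\|u\|_m^2+\|\p_tu\|^2+\|\nabla_\ep^2u\|^2+\|u\|_{C^{1/16}(\overline\Om)}^2,\\
\mathcal D_\ep(u)&=\|\nabla_\ep u\|_m^2+\|\p_tu\|_{m-1}^2+\|\nabla u\|^2 .
\end{align*}
Our first result is the uniform regularity.

\begin{theo}\label{thm-uniform}
Assume {\rm(H)} and let $m\ge16$ be an integer. There are $\mu,\delta_0,C>0$, depending only on $\Om$ and $m$, such that the following holds for all $\ep\in(0,1]$ and all divergence-free $u_0\in H^{m+2}(\Om)\cap H_0^1(\Om)$.

{\rm(i)} If $\|u_0\|_{H^{m+2}}\le\delta_0$, then \eqref{NS} has a unique strong solution on $J=[0,\infty)$, and
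\begin{equation}\label{main}
\sup_{t\in J}e^{2\mu t}\mathcal E_\ep(u^\ep)+\int_Je^{2\mu t}\mathcal D_\ep(u^\ep)\,dt\le C\|u_0\|_{H^{m+2}}^2 .
\end{equation}

{\rm(ii)} For every $R>0$ there are $T_R,C_R>0$, independent of $\ep$, such that if $\|u_0\|_{H^{m+2}}\le R$, then \eqref{NS} has a unique strong solution on $J=[0,T_R]$ and the left side of \eqref{main} is at most $C_R$.
\end{theo}

The limit system is well posed under the same assumptions.

\begin{theo}\label{thm-limit}
In both cases of Theorem \ref{thm-uniform}, system \eqref{NS0} has a strong solution $u^0$ on $J$ which satisfies the same bounds with $\ep=0$. It is continuous on $J\times\overline\Om$ and vanishes on all of $\Gamma$. Every Leray--Hopf solution of \eqref{NS0} with initial value $u_0$ coincides with $u^0$ on $J$.
\end{theo}

Leray--Hopf solutions are defined in Section \ref{sec-convergence}.

\begin{rema}
No compatibility condition is needed beyond $u_0|_\Gamma=0$. By the scaling $u\mapsto\nu u(\nu t,x)$, the equations with viscosities $(\nu,\nu',\nu')$, $0\le\nu'\le\nu$, have a global solution whenever $\|u_0\|_{H^{m+2}}\le\delta_0\nu$. Thus one large viscosity is enough for any smooth datum, however small the other two are.
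\end{rema}

The last theorem gives the convergence rate.

\begin{theo}\label{thm-rate}
In both cases of Theorem \ref{thm-uniform},
\begin{equation}\label{rate}
\sup_{t\in J}e^{2\mu t}\|u^\ep-u^0\|^2+\int_Je^{2\mu t}\|\p_1(u^\ep-u^0)\|^2dt\le C\ep,
\end{equation}
with $C$ independent of $\ep$ (and depending on $R$ in case {\rm(ii)}). Moreover, $u^\ep\to u^0$ uniformly on $J\times\overline\Om$.
\end{theo}

\begin{rema}
There is therefore no boundary layer of order one, even at the equator, although the wall is no-slip and the viscosity normal to it vanishes there. The geometry is used in an essential way, and the decay comes from the boundedness of the chords. We do not treat the whole space, the half-space of \cite{GPWY}, non-convex domains, or walls containing segments parallel to $e_1$. The rate $\sqrt\ep$, the index $16$ and the H\"older exponent are not claimed to be optimal.
\end{rema}

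We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Om$ and $m$. Section \ref{sec-outline} describes the difficulties and the method. Section \ref{sec-uniform} proves the uniform estimates, and Section \ref{sec-convergence} proves the three theorems. The appendices contain the geometric lemma and some conormal inequalities.

\section{Difficulties and outline of the approach}\label{sec-outline}

Near the equator a chord has length of order $h$, while the distance to $\p\omega$ is of order $h^2$. In the variables $(s,x')$, the viscous term is $h^{-2}\p_s^2$ and the transport term has size $h^{-2}|u|Z$. The local Reynolds number is thus $|u|$ itself, and any stability estimate needs a bound on $u$ in $L^\infty$. However, conormal control of $\p_1u$ in $L^2$ gives only $|u|\lesssim h^{-1/2}$, however many conormal derivatives are used. A second difficulty is the pressure, since the constants in the usual Stokes estimates blow up as $\ep\to0$. The proof has three steps.

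\textbf{Step 1: Conormal estimates without the pressure.} The fields \eqref{fields} satisfy $[\p_1,Z_j]=\lambda_j\p_1$, so commutation creates no inviscid derivative. We test the equation against iterated Lie derivatives of $u$, which are solenoidal and vanish on $\Gamma$. This is a form of Nirenberg's method with solenoidal test fields; compare \cite{SS}. It leaves an error containing $\|\p_tu\|_{m-1}$, which a resolvent estimate controls.

\textbf{Step 2: The second derivative in the viscous direction.} We prove
\[
\|\p_1^2u\|\lesssim\|\mathbb PL_\ep u\|+\|\p_1u\|_8
\]
uniformly in $\ep$, where $\mathbb P$ is the Leray projection. The pressure generated by $\p_1^2u$ is given by a boundary integral that involves only conormal derivatives, and it turns out to be of lower order. The pressure generated by $\ep\Delta u$ is absorbed by an inequality of Liu, Liu and Pego \cite{LLP}. The estimate gains a full power of $h$, and after interpolation it gives $|u|\lesssim h^{1/8}$.

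\textbf{Step 3: Two tiers of norms.} The pointwise bound of Step 2 makes the nonlinear terms of Step 1 subcritical. In turn, Step 2 needs only the high-order norm of Step 1 and $\|\p_tu\|$. For large data the loop closes because Step 2 is sublinear in $\|\p_1^2u\|$.

\section{Global in time uniform regularity}\label{sec-uniform}

In this section $0<\ep\le1$ and the superscript $\ep$ is omitted. Let $\V$ be the space of divergence-free fields in $C^\infty(\overline\Om)$ that vanish on $\Gamma$.

To work with solutions that are smooth up to $t=0$, we hold the fluid in its initial state for a short time. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $u_0\in\V$ and $0<\tau\le1$, consider
\begin{equation}\label{approx}
\p_tu+u\cdot\nabla u-L_\ep u+\nabla p=f:=\chi(t/\tau)(u_0\cdot\nabla u_0-L_\ep u_0),
\end{equation}
with $\dv u=0$, $u|_\Gamma=0$ and $u(0)=u_0$. For fixed $\ep>0$ the Stokes system with $L_\ep$ is elliptic and has the usual regularity theory \cite{GM}. Hence, as in \cite{Temam}, there is a unique maximal strong solution on some $[0,T^*)$. It is smooth for $t>0$, and $T^*<\infty$ only if its $H^1$ norm blows up. It equals $u_0$ for $t\le\tau/2$, so it is smooth on $[0,T^*)\times\overline\Om$.

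Set $Z_0=\p_s=h\p_1$ and
\[
a=\tfrac18,\qquad K=K[u]=\sum_{j=0}^3\|h^{-a}Z_ju\|_{L^\infty}.
\]

\begin{prop}\label{main-prop}
The conclusions of Theorem \ref{thm-uniform} hold for the solution of \eqref{approx}, with constants independent of $\ep$ and $\tau$. The same bounds hold for $\sup_Je^{2\mu t}K^2$.
\end{prop}

\subsection{Conormal calculus}

From \eqref{fields} we have, for $j=1,2,3$,
\begin{equation}\label{commute}
Z_js=0,\qquad Z_jh=\lambda_jh,\qquad [\p_1,Z_j]=\lambda_j\p_1 .
\end{equation}
In the coordinates $(s,x')$, therefore, $Z_j=a_j\cdot\nabla'$, $[Z_0,Z_j]=0$ and $dx=h\,ds\,dx'$. Powers of $h$ and the derivative $\p_1$ can be moved through $Z^\alpha$ in all the norms below, up to equivalence.

For a vector $v=(v_1,v')$ put $\psi[v]=d^{-1}v'\cdot\nabla'd$. We have
\[
(|\nabla'd|^2+d)\,v'=\psi[v]\,(\p_2d\,a_1+\p_3d\,a_2)+(v'\cdot a_3)a_3+v_2a_1+v_3a_2,
\]
and $|\nabla'd|^2+d$ is bounded below. Computing also $v\cdot\nabla s$, we obtain
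\begin{equation}\label{decomp}
v\cdot\nabla=\sum_{j=1}^3\big(A_j\cdot v+B_j\psi[v]\big)Z_j+\Big(\frac{A_0\cdot v}{h}-\frac s2\,\psi[v]\Big)Z_0,
\end{equation}
with $A_j,B_j$ smooth on $\overline\omega$ and $A_0\cdot v=v_1-v'\cdot\nabla'\zeta$. In particular, every smooth field on $\overline\omega$ tangent to $\p\omega$ is a smooth combination of the $a_j$. Thus $[Z_i,Z_j]$ is a smooth combination of $Z_1,Z_2,Z_3$. Also
\begin{equation}\label{gradient}
|\nabla g|\lesssim h^{-2}\sum_{j=0}^3|Z_jg| .
\end{equation}
If $u$ vanishes on $\Gamma$, so does $Z^\alpha u$, and $\p_1Z^\alpha u$ has mean zero on each chord. The Poincar\'e inequalities on chords give
\begin{equation}\label{poincare}
\|h^{-1}u\|_k\lesssim\|\p_1u\|_k,\qquad \|h^{-1}\p_1u\|_k\lesssim\|\p_1^2u\|_k .
\end{equation}

Call a function $g$ \emph{tame} if all $Z^\alpha g$ are bounded in $\Om$. Examples are the functions in $C^\infty(\overline\Om)$, the function $s$, and $h^b$ for $b\ge0$. If $g\in C^\infty(\overline\Om)$ vanishes on $\Gamma$, then $g/d$ is tame, because $g$ is a smooth multiple of the defining function $d(1-s^2)$. The inequalities of Lemma \ref{inequalities} will be applied only to tame functions.

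\subsection{Linear conormal estimates}

For $v\in\V$ define
\[
\mathcal L_jv=\operatorname{curl}(v\times Z_j)=Z_jv-v\cdot\nabla Z_j+(\dv Z_j)v .
\]
The first expression is divergence free and the second vanishes on $\Gamma$, so $\mathcal L_j\V\subset\V$. For $\alpha=(i_1,\dots,i_l)$ put $\mathcal T_\alpha=(-1)^l\mathcal L_{i_l}\cdots\mathcal L_{i_1}\mathcal L_{i_1}\cdots\mathcal L_{i_l}$. Given $k\le m$ and $\kappa\in(0,1]$, let
\[
\mathcal T=\sum_{|\alpha|\le k}\kappa^{|\alpha|}\mathcal T_\alpha,\qquad (F,v)_\kappa=\sum_{|\alpha|\le k}\kappa^{|\alpha|}\langle Z^\alpha F,Z^\alpha v\rangle,\qquad |v|_\kappa^2=(v,v)_\kappa .
\]

\begin{lemm}\label{test}
For $v\in\V$ and $F\in C^\infty(\overline\Om)$, possibly complex valued, $\mathcal Tv\in\V$ and
\begin{align}
|\langle F,\mathcal Tv\rangle-(F,v)_\kappa|&\lesssim\sum_{l=1}^k\kappa^l\|F\|_{l-1}\|v\|_l\lesssim\sqrt\kappa\,|F|_\kappa|v|_\kappa,\label{test1}\\
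\big|\langle-L_\ep v,\mathcal Tv\rangle-|\nabla_\ep v|_\kappa^2\big|&\lesssim\sqrt\kappa\,|\nabla_\ep v|_\kappa^2 .\label{test2}
\end{align}
The implied constants do not depend on $\kappa$ or $\ep$.
\end{lemm}

\begin{proof}
Let $|\alpha|=l\ge1$. Then $\mathcal T_\alpha$ equals $(-1)^lZ_{i_l}\cdots Z_{i_1}Z^\alpha$ plus a conormal operator of order $2l-1$ with smooth matrix coefficients. Integrate by parts $l$ times in the leading term and at most $l-1$ times in the others. There are no boundary terms, and
\[
|\langle F,\mathcal T_\alpha v\rangle-\langle Z^\alpha F,Z^\alpha v\rangle|\lesssim\|F\|_{l-1}\|v\|_l .
\]
Since $\kappa^{l/2}\|v\|_l\le|v|_\kappa$, this proves \eqref{test1}.

Next, $\langle-L_\ep v,\mathcal T_\alpha v\rangle=\langle\nabla_\ep v,\nabla_\ep\mathcal T_\alpha v\rangle$. By \eqref{commute},
\[
\nabla_\ep\mathcal L_jw=Z_j\nabla_\ep w+M\nabla_\ep w+M'w,
\]
where the smooth matrices $M,M'$ and their derivatives are bounded uniformly in $\ep$. So $\nabla_\ep\mathcal T_\alpha v$ equals the same leading operator applied to $\nabla_\ep v$, plus a conormal operator of order $2l-1$ applied to $(\nabla_\ep v,v)$. The same integrations by parts and \eqref{poincare} bound the error by $C\|\nabla_\ep v\|_{l-1}\|\nabla_\ep v\|_l$. This gives \eqref{test2}.
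\end{proof}

We now fix $\kappa$ so small that the right sides of \eqref{test1} and \eqref{test2}, constants included, are at most $\frac14|F|_\kappa|v|_\kappa$ and $\frac14|\nabla_\ep v|^2_\kappa$. Then $|\cdot|_\kappa\simeq\|\cdot\|_k$. The next lemma is the Plancherel argument for maximal regularity \cite{dS}.

\begin{lemm}\label{maxreg}
Let $v$ and $F$ be smooth on $[0,T]\times\overline\Om$, with $v(t)\in\V$, $v(0)=0$ and $\p_tv-L_\ep v+\nabla q=F$. Then for $k\le m$, uniformly in $T$ and $\ep$,
\[
\int_0^T(\|v\|_k^2+\|\p_tv\|_k^2)\,dt\lesssim\int_0^T\|F\|_k^2\,dt .
\]
\end{lemm}

\begin{proof}
Extend $F$ by zero to $t\in\mathbb R$. Extend $v$ by zero for $t<0$ and by the exponentially decaying Stokes semigroup for $t>T$. The Fourier transform in time satisfies
\[
i\xi\hat v-L_\ep\hat v+\nabla\hat q=\hat F(\xi)\in C^\infty(\overline\Om),
\]
so $\hat v(\xi)\in\V$ by elliptic regularity. Testing with $\mathcal T\hat v$ removes the pressure, and Lemma \ref{test} gives
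\[
\Big|i\xi|\hat v|_\kappa^2+|\nabla_\ep\hat v|_\kappa^2\Big|\le\tfrac14\big(|\xi||\hat v|_\kappa^2+|\nabla_\ep\hat v|_\kappa^2\big)+\tfrac54|\hat F|_\kappa|\hat v|_\kappa .
\]
The left side is at least $2^{-1/2}(|\xi||\hat v|_\kappa^2+|\nabla_\ep\hat v|_\kappa^2)$. By \eqref{poincare}, $(1+|\xi|)\|\hat v\|_k\lesssim\|\hat F\|_k$. Plancherel's theorem completes the proof.
\end{proof}

\subsection{Second order derivative estimate}

In this subsection $u$ is any element of $\V$, and
\[
g=\p_1u,\qquad X=\|\p_1^2u\|,\qquad G=\|\p_1u\|_8 .
\]

\begin{lemm}\label{trace}
For $k\in\{1,3\}$ and $\vartheta=k/4$,
\begin{equation}\label{trace-est}
\sup_{|s|\le1}\sum_{|\alpha|\le k}\int_\omega h^{\vartheta-1}|Z^\alpha g|^2dx'\lesssim X^{2-\vartheta}G^\vartheta .
\end{equation}
Moreover,
\begin{equation}\label{K-est}
K\lesssim X^{5/8}G^{3/8}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\Phi(s)$ be one of the integrals in \eqref{trace-est}. Integrating by parts $|\alpha|$ times in $x'$ at fixed $s$ gives
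\[
\Phi+|\Phi'|\lesssim\int_\omega h^{\vartheta-1}(|g|+|\p_sg|)\sum_{|\beta|\le2k}|Z^\beta g|\,dx' .
\]
Now use $\sup\Phi\le\int_{-1}^1(\Phi+|\Phi'|)\,ds$ and $ds\,dx'=h^{-1}dx$. By \eqref{poincare} and \eqref{interp} with $b=-1$, $M=8$,
\[
\sup\Phi\lesssim(\|h^{-1}g\|+\|\p_1g\|)\,\|h^{\vartheta-1}g\|_{2k}\lesssim X\cdot X^{1-\vartheta}G^\vartheta .
\]
For \eqref{K-est}, note that $|Z_ju|\le\int_{-1}^1|Z_j\p_su|\,ds$ for $j=1,2,3$, and that $\p_su=hg$. The Sobolev inequality \eqref{sobolev} then yields
\[
K\lesssim\sum_{|\alpha|\le1}\|h^{1-a}Z^\alpha g\|_{L^\infty}\lesssim\sup_s\sum_{|\alpha|\le3}\|h^{-a}Z^\alpha g\|_{L^2(\omega)} .
\]
Apply \eqref{trace-est} with $k=3$, for which $\vartheta-1=-2a$.
\end{proof}

Let $\mathbb Q=I-\mathbb P$ be the orthogonal projection onto gradients. The next lemma is the key point of the paper.

\begin{lemm}\label{pressure}
For $u\in\V$ we have $\|\mathbb Q\p_1^2u\|\lesssim X^{7/8}G^{1/8}$.
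\end{lemm}

\begin{proof}
Let $N$ be the outward normal. On $\Gamma$ we have $\p_ju=N_j\p_Nu$, so $\dv u=0$ gives $N\cdot\p_Nu=0$. Hence $g$ is divergence free and tangent to $\Gamma$. For $q\in C^\infty(\overline\Om)$ with mean zero it follows that $\langle g,\nabla\p_1q\rangle=0$, and therefore
\[
\langle\p_1^2u,\nabla q\rangle=\int_\Gamma N_1\,g\cdot\nabla q\,dS=\sum_\pm\pm\int_\omega(g\cdot\nabla q)\big|_{s=\pm1}dx' .
\]
Since $g$ is tangent to $\{s=\pm1\}$, the coefficient of $Z_0$ in \eqref{decomp} vanishes there. This means $\psi[g]=\pm2h^{-1}A_0\cdot g$, so that on $\{s=\pm1\}$
\[
g\cdot\nabla q=\sum_{j=1}^3\big(A_j\cdot g\pm2h^{-1}B_jA_0\cdot g\big)Z_jq .
\]
Integrate by parts on $\omega$ and use $dS\simeq h^{-1}dx'$. Then
\begin{align*}
|\langle\p_1^2u,\nabla q\rangle|&\lesssim\sum_\pm\sum_{|\alpha|\le1}\int_\omega h^{-1}|q||Z^\alpha g|\Big|_{s=\pm1}dx'\\
&\lesssim\Big(\int_\Gamma h^{-1/4}|q|^2dS\Big)^{1/2}\Big(\sup_s\sum_{|\alpha|\le1}\int_\omega h^{-3/4}|Z^\alpha g|^2dx'\Big)^{1/2}.
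\end{align*}
The second factor is $O(X^{7/8}G^{1/8})$ by \eqref{trace-est} with $k=1$. For the first factor, $\int_\Gamma h^{-1/2}dS\simeq\int_\omega d^{-3/4}dx'$ is finite. H\"older's inequality and the trace embedding then bound it by $C\|q\|_{L^4(\Gamma)}\lesssim\|\nabla q\|$. The lemma follows by duality.
\end{proof}

We use the following case of \cite[Theorem 1]{LLP}. In a smooth bounded domain, every divergence-free $u\in H^2\cap H_0^1$ satisfies
\begin{equation}\label{LLP}
\|\mathbb Q\Delta u\|^2\le\tfrac34\|\Delta u\|^2+C\|\nabla u\|^2 .
\end{equation}

\begin{lemm}\label{elliptic}
Suppose that $u\in\V$ and $L_\ep u=F+\nabla p$ with $F\in C^\infty(\overline\Om)$. Then
\begin{align}
\|\nabla_\ep^2u\|&\lesssim\|F\|+\|\p_1u\|_8,\label{ell0}\\
\|\nabla u\|&\lesssim\|F\|_1+\|\p_1u\|_9 .\label{ell1}
\end{align}
\end{lemm}

\begin{proof}
If $v$ is smooth and vanishes on the boundary of a smooth convex planar domain $S$ with curvature $\varkappa$, then
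\[
\int_S\det D^2v=\frac12\int_{\p S}\varkappa|\nabla v|^2\ge0
\]
(see \cite[Chapter 3]{Gris}). Applied to the plane sections of $\Om$, this gives $\langle\p_i^2u,\p_j^2u\rangle\ge\|\p_i\p_ju\|^2$. Expanding $\|L_\ep u\|^2$, we find
\[
\|\nabla_\ep^2u\|\le\|L_\ep u\|,\qquad \ep\|\Delta u\|\le\|L_\ep u\| .
\]
Also $\|\nabla_\ep u\|^2=-\langle F,u\rangle$, so $\ep\|\nabla u\|\le\|\nabla_\ep u\|\lesssim\|F\|$. Write $L_\ep=(1-\ep)\p_1^2+\ep\Delta$. Since $\mathbb PL_\ep u=\mathbb PF$, Lemma \ref{pressure} and \eqref{LLP} give
\[
\|L_\ep u\|\le\|F\|+\|\mathbb Q\p_1^2u\|+\ep\|\mathbb Q\Delta u\|\le C\|F\|+C\|L_\ep u\|^{7/8}G^{1/8}+\tfrac{\sqrt3}2\|L_\ep u\| .
\]
Young's inequality proves \eqref{ell0}. The same bound follows for $\|\nabla p\|$.

By \eqref{commute}, $L_\ep\mathcal L_ju-Z_jL_\ep u$ is bounded pointwise by $C(|\nabla_\ep^2u|+|\nabla_\ep u|+|u|)$. Moreover $|Z_j\nabla p-\nabla Z_jp|\lesssim|\nabla p|$. Therefore $L_\ep\mathcal L_ju=F_j+\nabla Z_jp$ with $\|F_j\|\lesssim\|F\|_1+G$. Applying \eqref{ell0} to $\mathcal L_ju\in\V$ gives
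\[
\|\p_1^2u\|_1\lesssim\|F\|_1+\|\p_1u\|_9 .
\]
Finally, \eqref{gradient} and \eqref{poincare} imply $\|\nabla u\|\lesssim\|h^{-1}\p_1u\|_1\lesssim\|\p_1^2u\|_1$.
\end{proof}

\subsection{Estimates of the nonlinear terms}

Near the equator, the component $u'\cdot\nabla'd$ is smaller than the others by incompressibility.

\begin{lemm}\label{hardy}
For $u\in\V$ and $k\le m-1$,
\begin{gather}
\|\psi[u]\|_k\lesssim\|\p_1u\|_{k+1},\label{hardy-est}\\
|u|+h|\psi[u]|+h^2|\nabla u|\lesssim h^aK,\qquad \|u\|_{C^{1/16}(\overline\Om)}\lesssim K.\label{pointwise}
\end{gather}
\end{lemm}

\begin{proof}
Put $n=\nabla'd$ and $\phi=u'\cdot n=d\,\psi[u]$. Incompressibility gives
\[
-|n|^2\p_1u_1=n\cdot(n\cdot\nabla')u'+a_3\cdot(a_3\cdot\nabla')u' .
\]
Since $a_3\cdot\nabla'=Z_3-(a_3\cdot\nabla'\zeta)\p_1$, we obtain
\begin{equation}\label{normal}
|n\cdot\nabla'\phi|\lesssim|\p_1u|+|Z_3u|+|u| .
\end{equation}
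The field $d^{-1}\phi^2n$ is Lipschitz and vanishes on $\Gamma$. Integrating its divergence gives
\[
\int_\Om(|n|^2+d)\,\psi[u]^2dx=\int_\Om\psi[u]\big(2n\cdot\nabla'\phi+(1+\p_2^2d+\p_3^2d)\phi\big)dx .
\]
With \eqref{normal} this proves \eqref{hardy-est} for $k=0$. A direct computation using $Z_jd=2\lambda_jd$ shows that
\[
\psi[\mathcal L_ju]=Z_j\psi[u]+(\dv Z_j)\psi[u]-2u\cdot\nabla\lambda_j .
\]
As $\mathcal L_ju\in\V$, the general case follows by induction on $k$.

The bounds on $u$ and $\nabla u$ in \eqref{pointwise} follow by integration in $s$ and from \eqref{gradient}. The bound on $\psi[u]$ needs proof only for small $d$. There we follow the flow of $-n/|n|^2$, with $x_1$ fixed, until it reaches $\Gamma$, where $\phi=0$. Along this flow $d$ decreases at unit speed, so \eqref{normal} gives
\[
|\phi|\lesssim K\int_0^dr^{(a-1)/2}dr\lesssim Kh^{1+a}.
\]
Last, let $x,y\in\overline\Om$ and $r=|x-y|$. If $d\ge r$ on the segment $[x,y]$, use $|\nabla u|\lesssim Kr^{a/2-1}$ on it. Otherwise $d\lesssim r$ at $x$ and $y$, and we use $|u|\lesssim Kr^{a/2}$ at both points. In either case $|u(x)-u(y)|\lesssim Kr^{a/2}$.
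\end{proof}

Define the full and the reduced dissipation by
\[
D=\|\p_1u\|_m,\qquad D_*=\|h^{a-1}u\|_m+\|\p_1u\|_{m-1}+\|h^a\psi[u]\|_{m-1}.
\]
Let $w$ be any field with $\p_1w\in L^2$ that vanishes at the ends of almost every chord. By \eqref{poincare} and \eqref{hardy-est},
\begin{equation}\label{reduced0}
D_*\lesssim D,\qquad \|h^{a-1}w\|\lesssim\|\p_1w\| .
\end{equation}
For every $\eta>0$ we have $h^{a-1}\le\eta h^{-1}+C_\eta$ and $h^a\le\eta+C_\eta d$. With \eqref{interp} for $b=0$, this gives
\begin{equation}\label{reduced}
D_*\le\eta D+C_\eta(\|u\|_m+\|\p_1u\|),\qquad \|h^{a-1}w\|\le\eta\|\p_1w\|+C_\eta\|w\| .
\end{equation}

\begin{lemm}\label{nonlinear}
For $u\in\V$, $w$ as above and $|\alpha|\le m$,
\begin{gather}
\|u\cdot\nabla u\|\lesssim K\|\p_1u\|_1,\qquad \|u\cdot\nabla u\|_{m-1}\lesssim KD_*,\label{N1}\\
|\langle Z^\alpha(u\cdot\nabla u),Z^\alpha u\rangle|\lesssim KDD_*,\label{N2}\\
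\int_\Om|\nabla u||w|^2dx\lesssim K\|\p_1w\|\|h^{a-1}w\| .\label{N3}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{decomp}, $u\cdot\nabla u$ is a sum of terms $c\,h^{-1}F_1F_2$. Here $c$ is tame, $F_1$ is a component of $u$ or equals $h\psi[u]$, and $F_2$ is a component of $Z_ju$ with $0\le j\le3$. By \eqref{pointwise}, $\|h^{-a}F_i\|_{L^\infty}\lesssim K$. Apply \eqref{moser} to $h^{-a}F_1$ and $h^{-a}F_2$ with $b=2a-1$. This gives
\[
\|u\cdot\nabla u\|_k\lesssim K\big(\|h^{a-1}u\|_{k+1}+\|\p_1u\|_k+\|h^a\psi[u]\|_k\big),
\]
and \eqref{N1} follows by taking $k=0$ and $k=m-1$.

Since $\langle u\cdot\nabla Z^\alpha u,Z^\alpha u\rangle=0$ and $\|h^{a-1}Z^\alpha u\|\lesssim D_*$, estimate \eqref{N2} follows from
\begin{equation}\label{comm}
\|h^{1-a}[Z^\alpha,u\cdot\nabla]u\|\lesssim KD .
\end{equation}
By \eqref{decomp}, $u\cdot\nabla=h^{-2}\sum_{j=0}^3(c_j\cdot u)Z_j$ with tame $c_j$. By the commutation relations of the $Z_j$, the commutator is bounded pointwise by a sum of terms
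\[
h^{-2}|Z^\beta u||Z^\gamma Z_ju|,\qquad |\beta|+|\gamma|\le m,\quad |\gamma|\le m-1,\quad 0\le j\le3 .
\]
Note that $\|h^{-1}Z_ju\|_{m-1}\lesssim D$ for $0\le j\le3$. If $|\beta|=0$, use $|u|\lesssim h^aK$. Otherwise write $Z^\beta u=Z^{\beta'}Z_lu$, so that $|\beta'|+|\gamma|\le m-1$. Then apply \eqref{moser} to $h^{-a}Z_lu$ and $h^{-a}Z_ju$ with $b=a-1$ and $k=m-1$. Both cases give \eqref{comm}.

Finally, \eqref{N3} follows from $|\nabla u|\lesssim Kh^{-1}h^{a-1}$ and \eqref{poincare}.
\end{proof}

\subsection{Closing the estimates}

\begin{proof}[\textbf{Proof of Proposition \ref{main-prop}}]
Put $I=\|u_0\|_{H^{m+2}}+\|u_0\|_{H^{m+2}}^2$. The force is supported in $t\le1$ and satisfies
\[
\sup_t\|f\|_m+\int_0^\infty\|\p_tf\|\,dt\lesssim I .
\]
The constant $\mu\in(0,1]$ will be chosen small, depending only on $\Om$ and $m$. For $T<T^*$ define
\begin{align*}
\mathcal N(T)&=\sup_{[0,T]}e^{2\mu t}\big(\|u\|_m^2+\|\p_1u\|_8^2+\|u_t\|^2\big)\\
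&\qquad+\int_0^Te^{2\mu t}\big(\|\nabla_\ep u\|_m^2+\|u_t\|_{m-1}^2+\|\nabla_\ep u_t\|^2\big)dt,\\
\mathcal R(T)&=\int_0^Te^{2\mu t}K^2\big(D_*^2+\|h^{a-1}u_t\|^2\big)dt .
\end{align*}

\emph{The pointwise bound.} Apply \eqref{ell0} with $F=u_t+u\cdot\nabla u-f$. By \eqref{N1} and \eqref{K-est},
\[
X\le\|\nabla_\ep^2u\|\lesssim\|u_t\|+\|f\|+G+X^{5/8}G^{11/8}.
\]
Young's inequality and $K\lesssim X+G$ give
\begin{equation}\label{Lambda}
\Lambda(T):=\sup_{[0,T]}e^{\mu t}\big(K+\|\nabla_\ep^2u\|\big)\lesssim I+\mathcal N(T)^{1/2}+\mathcal N(T)^{11/6}.
\end{equation}

\emph{Conormal derivatives of $u_t$.} The field $v=e^{\mu t}u-e^{-t}u_0$ satisfies the hypotheses of Lemma \ref{maxreg} with
\[
F=e^{\mu t}(f-u\cdot\nabla u)+\mu v+e^{-t}\big((1+\mu)u_0+L_\ep u_0\big).
\]
Take $k=m-1$. The term $\mu v$ is absorbed if $\mu$ is small, and \eqref{N1} yields
\begin{equation}\label{close1}
\int_0^Te^{2\mu t}\|u_t\|_{m-1}^2dt\lesssim I^2+\mathcal R(T).
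\end{equation}

\emph{Conormal derivatives of $u$.} Test \eqref{approx} with $\mathcal Tu$, where $k=m$. The pressure drops out. Apply the first inequality of \eqref{test1} to $u_t$, $u\cdot\nabla u$ and $f$. Together with \eqref{test2}, \eqref{N1} and \eqref{N2}, this gives
\[
\frac12\frac d{dt}|u|_\kappa^2+\frac34|\nabla_\ep u|_\kappa^2\lesssim\big(\|u_t\|_{m-1}+\|f\|_m+KD_*\big)\|\nabla_\ep u\|_m .
\]
For small $\mu$, Young's inequality, \eqref{poincare} and \eqref{close1} imply
\begin{equation}\label{close2}
\sup_{[0,T]}e^{2\mu t}\|u\|_m^2+\int_0^Te^{2\mu t}\|\nabla_\ep u\|_m^2dt\lesssim I^2+\mathcal R(T).
\end{equation}

\emph{The energy of $u_t$.} Differentiate \eqref{approx} in time and test with $u_t$. By \eqref{N3},
\[
\frac12\frac d{dt}\|u_t\|^2+\|\nabla_\ep u_t\|^2\le CK\|\p_1u_t\|\|h^{a-1}u_t\|+\|\p_tf\|\|u_t\| .
\]
Since $u_t(0)=0$, for small $\mu$ we obtain
\begin{equation}\label{close3}
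\sup_{[0,T]}e^{2\mu t}\|u_t\|^2+\int_0^Te^{2\mu t}\|\nabla_\ep u_t\|^2dt\lesssim I^2+\mathcal R(T).
\end{equation}
Integrating by parts up to eight times, we also have
\[
\frac d{dt}\|\p_1u\|_8^2\lesssim\|\p_1u_t\|\|\p_1u\|_{16}.
\]
As $m\ge16$, estimates \eqref{close2} and \eqref{close3} bound $\sup e^{2\mu t}\|\p_1u\|_8^2$ by the same right side.

\emph{The continuity argument.} We have shown that $\mathcal N\le C_0(I^2+\mathcal R)$ for some $C_0=C_0(\Om,m)$. By \eqref{reduced0} and \eqref{reduced}, for every $\eta>0$,
\[
\mathcal R(T)\le\Lambda(T)^2\min\{C,\ \eta+C_\eta T\}\,\mathcal N(T).
\]
The function $\mathcal N$ is continuous and $\mathcal N(0)\le C_0I^2$. As long as $\mathcal N\le4C_0I^2$, estimate \eqref{Lambda} gives $\Lambda\lesssim I+I^{11/3}$.

If $\|u_0\|_{H^{m+2}}\le\delta_0$ with $\delta_0$ small, then $C_0\mathcal R\le\mathcal N/2$ for every such $T$. If $\|u_0\|_{H^{m+2}}\le R$, the same holds for $T\le T_R$, by choosing first $\eta$ and then $T_R$ in terms of $R$. In both cases $\mathcal N\le2C_0I^2$, so this bound persists on $J\cap[0,T^*)$. For fixed $\ep$, \eqref{Lambda} then bounds the $H^2$ norm, and the solution exists on all of $J$.

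The H\"older bound follows from \eqref{pointwise} and \eqref{Lambda}. Finally, \eqref{ell1} and \eqref{N1} give
\[
\|\nabla u\|\lesssim\|u_t\|_{m-1}+(1+K)D+\|f\|_m,
\]
which bounds the last term of $\mathcal D_\ep$.
\end{proof}

\section{Convergence rate of the solutions}\label{sec-convergence}

Throughout this section, $J$ is the interval of case (i) or (ii), and constants may depend on $R$ in case (ii). We decrease $\delta_0$ and $\mu$ if necessary.

\begin{lemm}\label{stability}
Let $u$ and $\tilde u$ solve \eqref{approx} with parameters $(\ep,\tau,u_0)$ and $(\tilde\ep,\tilde\tau,\tilde u_0)$, where $\tilde\ep\le\ep$. Then $w=u-\tilde u$ satisfies
\[
\sup_Je^{2\mu t}\|w\|^2+\int_Je^{2\mu t}\|\p_1w\|^2dt\le C\big(\|u_0-\tilde u_0\|^2+\tau+\tilde\tau+\ep-\tilde\ep\big).
\]
\end{lemm}

\begin{proof}
Subtracting the equations and testing with $w$ gives
\[
\frac12\frac d{dt}\|w\|^2+\|\nabla_\ep w\|^2=-\langle w\cdot\nabla\tilde u,w\rangle+\langle f-\tilde f,w\rangle-(\ep-\tilde\ep)\langle\nabla'\tilde u,\nabla'w\rangle .
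\]
The last term is at most $\frac\ep4\|\nabla'w\|^2+(\ep-\tilde\ep)\|\nabla\tilde u\|^2$. By \eqref{N3}, \eqref{reduced0} and \eqref{reduced}, the first term is at most $\frac14\|\p_1w\|^2$ in case (i), and at most $\frac14\|\p_1w\|^2+C\|w\|^2$ in case (ii). We have
\[
\int_Je^{2\mu t}\|f-\tilde f\|^2dt\le C(\tau+\tilde\tau),\qquad \int_Je^{2\mu t}\|\nabla\tilde u\|^2dt\le C,
\]
the second by Proposition \ref{main-prop}. The lemma follows from \eqref{poincare} and Gronwall's inequality.
\end{proof}

For $\ep\in[0,1]$, a \emph{Leray--Hopf solution} is a field $v\in C_w([0,T];\mathbb PL^2)$ with the following properties:
\begin{itemize}
\item $\nabla_\ep v\in L^2((0,T)\times\Om)$, and $v$ vanishes at the ends of almost every chord;
\item $v(0)=u_0$, and the weak form of the equation holds against smooth test fields with values in $\V$;
\item $\frac12\|v(t)\|^2+\int_0^t\|\nabla_\ep v\|^2\le\frac12\|u_0\|^2$ for all $t$.
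\end{itemize}

\begin{proof}[\textbf{Proof of Theorems \ref{thm-uniform} and \ref{thm-limit}}]
Choose $u_{0,n}\in\V$ converging to $u_0$ in $H^{m+2}$, with norms no larger than that of $u_0$. Such fields are obtained by solving the classical Stokes problem with smooth approximations of $\Delta u_0$ and rescaling. Let $\tau_n\to0$. Take $\ep_n=\ep$ if $\ep>0$, and $\ep_n\downarrow0$ if $\ep=0$. Let $u_n$ be the corresponding solutions of \eqref{approx}, with forces $f_n$.

By Lemma \ref{stability}, $u_n$ converges in $C(J;L^2)$ to a limit $u^\ep$. By the H\"older bound the convergence is uniform, so $u^\ep$ is continuous and vanishes on $\Gamma$. The bounds of Proposition \ref{main-prop} pass to the limit by weak lower semicontinuity. Since $f_n\to0$ in $L^2_{t,x}$, the limit solves the unforced equation. All its terms belong to $L^2_{t,x}$, so it is a strong solution, and in particular a Leray--Hopf solution.

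For uniqueness, let $v$ be a Leray--Hopf solution on $[0,T]\subset J$ and put $w_n=v-u_n$. Combine the energy inequality for $v$, its weak form tested with $u_n$, and the equation for $u_n$. This gives
\begin{align*}
\frac12\|w_n(t)\|^2+\int_0^t\|\nabla_\ep w_n\|^2\le{}&\frac12\|w_n(0)\|^2-\int_0^t\langle w_n\cdot\nabla u_n,w_n\rangle\\
&-\int_0^t\big\langle f_n+(\ep_n-\ep)(\p_2^2+\p_3^2)u_n,\,w_n\big\rangle .
\end{align*}
By \eqref{N3} and \eqref{reduced}, $|\langle w_n\cdot\nabla u_n,w_n\rangle|\le\frac12\|\p_1w_n\|^2+C\|w_n\|^2$ uniformly in $n$.

The term containing $\ep_n-\ep$ is present only if $\ep=0$. In that case $\ep_n(\p_2^2+\p_3^2)u_n$ is bounded in $L^2_{t,x}$ by \eqref{Lambda} and tends to zero in distributions, hence weakly. Since $w_n$ converges strongly, the last integral tends to zero. In the limit,
\[
\|(v-u^\ep)(t)\|^2\le C\int_0^t\|v-u^\ep\|^2,
\]
so $v=u^\ep$.
\end{proof}

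\begin{proof}[\textbf{Proof of Theorem \ref{thm-rate}}]
Apply Lemma \ref{stability} to the sequences approximating $u^\ep$ and $u^0$, and let $n\to\infty$. This gives \eqref{rate}. Uniform convergence on $J\times\overline\Om$ follows from \eqref{rate}, the uniform H\"older bounds, and the interpolation inequality
\[
\|w\|_{L^\infty}\lesssim\|w\|^{1/25}\|w\|_{C^{1/16}}^{24/25}.\qedhere
\]
\end{proof}

\appendix

\section{Geometry of convex domains}

\begin{lemm}\label{geometry}
Let $\Om\subset\mathbb R^3$ be smooth, bounded and convex.

{\rm(a)} The unit vectors $e$ for which {\rm(H)} fails, with $e$ in place of $e_1$, form a compact set of measure zero.

{\rm(b)} Under {\rm(H)}, $\Om$ has the form \eqref{domain}.
\end{lemm}

\begin{proof}
(a) Consider the map $(x,e)\mapsto e$ from the unit tangent bundle of $\Gamma$ to $\mathbb S^2$. Tangent vectors $(\dot x,\dot e)$ to the bundle are characterized by $\dot x\in T_x\Gamma$, $\dot e\cdot e=0$ and $\dot e\cdot N=-\mathrm{II}_x(e,\dot x)$, where $\mathrm{II}$ is the second fundamental form. So the map is critical exactly when $\mathrm{II}_x(e,\cdot)=0$. As $\mathrm{II}$ is semidefinite, this is equivalent to $\mathrm{II}_x(e,e)=0$. The bad directions are thus the critical values, and Sard's theorem applies.

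(b) Let $\omega$ be the projection of $\Om$ along $e_1$. By convexity, the line over $x'\in\omega$ meets $\Gamma$ transversally at two points. These points depend smoothly on $x'$, and we write their first coordinates as $\zeta\pm\sqrt d$.

The line over $x_0'\in\p\omega$ is tangent to $\Gamma$, and by (H) it meets $\overline\Om$ at a single point $x_0$. A defining function $\varrho$ of $\Om=\{\varrho<0\}$ satisfies $\varrho=\p_1\varrho=0<\p_1^2\varrho$ at $x_0$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{Hor}, near $x_0$
\[
\varrho=q(x)\big((x_1-\tilde\zeta(x'))^2-\tilde d(x')\big)
\]
with smooth real $q>0$, $\tilde\zeta$, $\tilde d$. Here $\tilde d(x_0')=0$, and $\nabla'\tilde d(x_0')\ne0$ because $\nabla\varrho(x_0)\ne0$. By compactness, the chords over points near $x_0'$ lie near $x_0$. Hence locally $\omega=\{\tilde d>0\}$, and $\tilde\zeta,\tilde d$ extend $\zeta,d$.
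\end{proof}

\section{Some conormal inequalities}

The following are weighted forms of standard conormal inequalities; compare \cite{Gues,MR}.

\begin{lemm}\label{inequalities}
Let $f,g$ be tame. If $-1\le b\le0$ and $0\le k\le M$, then
\begin{equation}\label{interp}
\|h^{b(1-k/M)}f\|_k\lesssim\|h^bf\|^{1-k/M}\|f\|_M^{k/M}.
\end{equation}
If $b\ge-1$ and $|\beta|+|\gamma|\le k$, then
\begin{equation}\label{moser}
\|h^bZ^\beta f\,Z^\gamma g\|\lesssim\|f\|_{L^\infty}\|h^bg\|_k+\|g\|_{L^\infty}\|h^bf\|_k .
\end{equation}
At each fixed $s$,
\begin{equation}\label{sobolev}
\|f\|_{L^\infty(\omega)}\lesssim\sum_{|\alpha|\le2}\|h^{-1}Z^\alpha f\|_{L^2(\omega)} .
\end{equation}
\end{lemm}

\begin{proof}
For $c>-2$ the weight $h^c$ is integrable on $\omega$. The cutoffs $1-\chi(d/\delta)$ have uniformly bounded conormal derivatives. Letting $\delta\to0$, we may therefore integrate $Z_j$ by parts on $\omega$ against $h^cdx'$ with no boundary term. By \eqref{commute}, the adjoint of $Z_j$ is $-Z_j$ plus a smooth function. This justifies the integrations by parts below and in Section \ref{sec-uniform}.

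Let $I_k$ be the left side of \eqref{interp}. The square of its weight is the product of the weights in $I_{k-1}$ and $I_{k+1}$. One integration by parts thus gives $I_k^2\lesssim I_{k-1}I_{k+1}$ for $0<k<M$, which implies \eqref{interp}.

For \eqref{moser} we may assume $|\beta|+|\gamma|=k\ge1$. Use the measure $h^{2b}dx$ and put
\[
Y_l=\sum_{|\alpha|\le l}\|Z^\alpha f\|_{L^{2k/l}(h^{2b}dx)},\qquad 0\le l\le k .
\]
For $p\ge2$, integration by parts gives
\[
\int|Z_jF|^p\lesssim\int|F||Z_jF|^{p-2}\big(|Z_j^2F|+|Z_jF|\big).
\]
By H\"older's inequality, $Y_l^2\lesssim Y_{l-1}Y_{l+1}$ for $0<l<k$. Hence $Y_l\lesssim\|f\|_{L^\infty}^{1-l/k}\|h^bf\|_k^{l/k}$, and the same holds for $g$. The inequalities of H\"older and Young then give \eqref{moser}.

Near $\p\omega$ use the coordinates $r=-\log d$ and an angle $\theta$. The fields $\p_r$ and $\p_\theta$ are smooth and tangent to $\p\omega$, so they are smooth combinations of the $Z_j$. Also $dr\,d\theta\simeq h^{-2}dx'$. Thus \eqref{sobolev} is the embedding $H^2\subset L^\infty$ on a half-cylinder, together with the same embedding in the interior of $\omega$.
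\end{proof}

\end{document}
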